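\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[The zeros of Riemann's auxiliary function]
{The number of zeros of Riemann's auxiliary function, and the periodic term in Siegel's sum}
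\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a conjecture of Arias de Reyna: the sum of the real parts of the zeros of Riemann's auxiliary function up to height $T$ has a second term, equal to $\sqrt{T}$ times an explicit periodic function of $\sqrt{T/2\pi}$.
We also lower the error in the formula for the number of these zeros from $O(T^{2/5}\log^2T)$ to $O(T^{1/8}\log T)$, and show that the constant term of this formula, in the mean, is $15/16$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Riemann's auxiliary function is the entire function
\begin{equation}\label{eq:def}
  \RS(s):=\int_{0\swarrow1}\frac{x^{-s}e^{\pi ix^2}}{2i\sin\pi x}\,dx,
\end{equation}
where the path runs downward along a line of slope one that meets the real axis between $0$ and $1$.
Siegel \cite{Siegel} recovered it from Riemann's unpublished notes.
Hardy's function is given by $Z(t)=2\Re\bigl(e^{i\vartheta(t)}\RS(\frac12+it)\bigr)$, and Siegel used this identity to obtain zeros of $\zeta(s)$ on the critical line from zeros of $\RS(s)$.

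Write the zeros of $\RS(s)$, repeated according to multiplicity, as $\rho=\beta+i\gamma$, and put
\begin{equation*}
  N(T):=\sum_{0<\gamma\le T}1,
  \qquad
  h(T):=-\sum_{0<\gamma\le T}\beta.
\end{equation*}
The function $h$ is called Siegel's sum.
\begin{thm}[\cite{Siegel}]
As $T\to\infty$,
\begin{equation*}
  N(T)=\frac{T}{4\pi}\log\frac{T}{2\pi}-\frac{T}{4\pi}+o(T),
  \qquad
  h(T)=\frac{T}{4\pi}\log2+o(T).
\end{equation*}
\end{thm}
The best error terms known to us are due to Arias de Reyna.
Put
\begin{equation*}
  m(T):=\frac{T}{4\pi}\log\frac{T}{2\pi}-\frac{T}{4\pi}-\frac12\sqrt{\frac{T}{2\pi}}.
\end{equation*}
\begin{thm}[\cite{Arias:number,Arias:Siegel}]
As $T\to\infty$,
\begin{equation*}
  N(T)=m(T)+O(T^{2/5}\log^2T),
  \qquad
  h(T)=\frac{T}{4\pi}\log2+O(T^{20/21}).
\end{equation*}
\end{thm}
He also computed $162215$ zeros \cite{Arias:statistic}, and saw that their pattern repeats whenever $\sqrt{T/2\pi}$ increases by one.
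Define real functions $P$ and $Q$ of period one by
\begin{equation*}
  Q(x)+iP(x):=2\Li_2\bigl(e^{2\pi ix}\bigr)-\Li_2\bigl(-e^{4\pi ix}\bigr),
\end{equation*}
where $\Li_2(z):=\sum_{n\ge1}z^n/n^2$.
His data led him to two conjectures.
\begin{conj}[\cite{Arias:statistic}]\label{conj:h}
As $T\to\infty$,
\begin{equation*}
  h(T)=\frac{T}{4\pi}\log2
  +\Biggl(\frac14+\frac{P\bigl(\sqrt{T/2\pi}\bigr)}{2\pi}\Biggr)\sqrt{\frac{T}{2\pi}}
  +O(T^{2/5}\log T).
\end{equation*}
\end{conj}
The displayed formula in \cite{Arias:statistic} has a minus sign before the second term.
The plus sign is the one used in the accompanying plot of the error, and it is the correct one.
\begin{conj}[\cite{Arias:statistic}]\label{conj:N}
As $T\to\infty$, $N(T)=m(T)+\frac32+O(\log T)$.
\end{conj}
Here $3/2$ is an empirical value for the center of the fluctuations at the ordinates of the zeros.

Our first result is Conjecture~\ref{conj:h}, with a smaller error than was conjectured.
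Let $\|x\|$ be the distance from $x$ to $\Z$.
Throughout the paper we put
\begin{equation*}
  a:=\sqrt{T/2\pi},
  \qquad
  \delta:=\bigl\|2a-\tfrac12\bigr\|+T^{-1/6}.
\end{equation*}
\begin{thm}\label{thm:h}
For $T\ge2$ we have
\begin{equation*}
  h(T)=\frac{T}{4\pi}\log2+\left(\frac14+\frac{P(a)}{2\pi}\right)a
  +O\bigl(T^{1/4}\delta^{-1/2}\log^3T\bigr).
\end{equation*}
In particular, the error is $O(T^{1/3}\log^3T)$ for every $T\ge2$.
\end{thm}
Our second result concerns the number of zeros.
\begin{thm}\label{thm:N}
Define $S(T)$ by $N(T)=m(T)+\frac{15}{16}+S(T)$.
For $T\ge2$ the following hold.
\begin{enumerate}
\item
$S(T)=O(T^{1/8}\log T)$.
\item
For every $V\ge1$, the set of $t\in[0,T]$ with $|S(t)|>V\log T$ has measure $O(T/V)$.
\item
$\displaystyle\int_0^TS(t)\,dt=-\left(\frac{\pi}{48}+\frac{Q(a)}{2\pi}\right)a+O\bigl(T^{1/4}\delta^{-1/2}\log^3T\bigr)$.
\end{enumerate}
\end{thm}
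By (iii), the number $15/16$ has the same meaning for $\RS(s)$ as $7/8$ has in the Riemann--von Mangoldt formula.
It also determines the exact value of the empirical constant in Conjecture~\ref{conj:N}.
\begin{cor}\label{cor:mean}
Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros.
Then, as $T\to\infty$,
\begin{equation*}
  \frac{1}{N(T)}\sum_{\gamma_n\le T}\bigl(n-m(\gamma_n)\bigr)=\frac{23}{16}+O(T^{-1/2}).
\end{equation*}
\end{cor}
For comparison, $23/16=1.4375$, while the least squares fit to all the computed zeros in \cite{Arias:statistic} has constant term $1.4369\dots$.
\begin{rem}
We do not prove the pointwise bound $O(\log T)$ of Conjecture~\ref{conj:N}.
Theorem~\ref{thm:N}~(ii) gives it only outside a set of arbitrarily small density.
\end{rem}
The proofs have to overcome two obstacles.

One is that Siegel's asymptotic formula for $\RS(\sigma+it)$ in the second quadrant is needed closer to the imaginary axis than the ranges $1-\sigma\ge t^{3/7}$ of \cite{Siegel} and $1-\sigma\ge At^{2/5}\log t$ of \cite{Arias:regions}.
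Multiplying $n^{-iT}$ by $e^{-\pi i(n^2-n)}=1$ removes the quadratic part of its phase at $n=a$.
The phase that remains is cubic, and has a saddle point of order two when $2a\in\frac12+\Z$.
We exploit the resulting cancellation, which is measured by $\delta$.

The other is that, to bound the change of $\arg\RS(s)$ along a horizontal line, one needs points where $\RS(s)$ is not too small.
We use the cubic phase to find such a point at distance of order $T^{1/4}$ from $iT$, for every large $T$.
The exponent $1/8$ comes from the geometric mean of the distances $1$ and $T^{1/4}$.

Section~\ref{sec:R} collects the classical formulas that we need.
Section~\ref{sec:saddle} extends Siegel's asymptotic formula, and Section~\ref{sec:Poisson} produces the point just mentioned.
These are combined in Section~\ref{sec:Jensen} to control the logarithm on horizontal lines.
The theorems and the corollary are proved in Section~\ref{sec:argument}.
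The integer part of the constant term is a winding number, which we compute in Appendix~\ref{sec:winding}.

\section{The auxiliary function}\label{sec:R}
The material of this section goes back in substance to \cite{Siegel}; see also \cite{Arias:basic,Arias:regions}.
We give proofs in the normalization used below.
All implied constants in the paper are absolute.

For $s=\sigma+it\ne0$ with $t\ge0$, define $\xi=\xi_1+i\xi_2$ by $s=2\pi i\xi^2$ and $|\arg\xi|\le\pi/4$.
Thus $\sigma=-4\pi\xi_1\xi_2$.
We put
\begin{equation*}
  \omega:=e^{\pi i/4},\quad
  q:=e^{\pi i\xi},\quad
  \log E(s):=-s\log\xi+\frac{s}{2},\quad
  G(s):=\frac{\RS(s)}{E(s)}.
\end{equation*}
With $u:=\xi-x$ we have
\begin{equation}\label{eq:W}
  x^{-s}e^{\pi ix^2}=E(s)e^{2\pi iu^2}W(u),
\end{equation}
where $W(u):=e^{2\pi i\psi(u)}$ and
\begin{equation*}
  \psi(u):=-\xi^2\log\left(1-\frac{u}{\xi}\right)-\xi u-\frac{u^2}{2}
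  =\frac{u^3}{3\xi}+\frac{u^4}{4\xi^2}+\cdots,
  \qquad
  \psi'(u)=\frac{u^2}{\xi-u}.
\end{equation*}
\begin{lem}\label{lem:Gauss}
Let $|s|$ be large and $0\le\arg s\le3\pi/4$.
If $x=\xi+\omega r+c$ with $r\in\R$ and $-1\le c\le1$, then $|x^{-s}e^{\pi ix^2}|\ll|E(s)|e^{-r^2/2}$.
\end{lem}
\begin{proof}
First let $c=0$, and put $z:=\omega r/\xi$.
The logarithm of $x^{-s}e^{\pi ix^2}/E(s)$ is
\begin{equation*}
  2\pi i\xi^2\left(\frac{z^2}{2}+z-\log(1+z)\right)
  =-\pi r^2\left(1+\int_0^1\frac{2v\,dv}{1+vz}\right).
\end{equation*}
The point $1+vz$ lies on the line through $1$ with inclination $\theta:=\pi/4-\arg\xi\in[\pi/8,\pi/2]$.
Its reciprocal lies on a circle through $0$ and $1$ of diameter $1/\sin\theta$, and so has real part at least $\frac12-\frac{1}{2\sin(\pi/8)}>-0.81$.
Hence the real part of the logarithm is at most $-0.59r^2$.

The derivative of this logarithm in $x$ is $2\pi i(x-\xi)(1+\xi/x)$, and $|x|\gg|\xi|$ in the strip considered.
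So the shift by $c$ changes it by $O(1+|r|)$.
\end{proof}
For such $s$ put $\ell:=\lfloor\xi_1-\xi_2\rfloor\asymp|\xi|$, and let $\Lambda$ be the line through $\ell+\frac12$ with direction $-\omega$.
On $\Lambda$ we have $|\sin\pi x|\gg e^{\pi|\Im x|}$.
The residue theorem and Lemma~\ref{lem:Gauss} give
\begin{equation}\label{eq:shift}
  \RS(s)=\sum_{n=1}^{\ell}n^{-s}+\int_{\Lambda}\frac{x^{-s}e^{\pi ix^2}}{2i\sin\pi x}\,dx
  =\sum_{n=1}^{\ell}n^{-s}+O(|E(s)|).
\end{equation}
\begin{cor}\label{cor:basic}
\begin{enumerate}
\item
If $\sigma\ge2$, $t\ge0$ and $|s|$ is large, then $|\RS(s)-1|\le3/4$.
Moreover $\RS(3+it)=\zeta(3+it)+O(1/t)$ as $t\to\infty$.
\item
If $T$ is large and $|s-iT|\le\sqrt T$, then
\begin{equation*}
  |E(s)|\asymp a^{-\sigma},
  \qquad
  \RS(s)=\sum_{1\le n\le a}n^{-s}+O(a^{-\sigma}).
\end{equation*}
If also $\sigma\le3$, then $G(s)\ll a^3$.
\end{enumerate}
\end{cor}
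\begin{proof}
For $\sigma\ge0$ we have $\arg\xi\le0$, so $|E(s)|\le(\sqrt e/|\xi|)^{\sigma}$.
Since $\zeta(2)-1<3/4$, this gives (i).

In (ii) we have $\xi=a+O(1)$, and so $\ell=a+O(1)$ and $(\log E)'=-\log\xi=-\log a+O(T^{-1/2})$.
Also $|E(iT)|=1$.
The first two assertions follow.
For the last one, use $(a/n)^{\sigma}\le(a/n)^3$.
\end{proof}
If $\sigma<0$, the line in \eqref{eq:def} can be moved so that it passes through $0$.
Combining its two halves, we obtain
\begin{equation}\label{eq:fold}
  \RS(s)=\bigl(1-e^{\pi is}\bigr)\int_0^{\omega\infty}x^{-s}e^{\pi ix^2}\frac{e^{\pi ix}}{1-e^{2\pi ix}}\,dx.
\end{equation}

Next we evaluate \eqref{eq:shift} with $W$ replaced by $1$.
For $\xi_2>0$ put $\Phi(\xi):=e^{\phi(\xi)}$, where, with principal logarithms,
\begin{equation*}
  \phi(\xi):=\frac{\pi i}{8}-\frac{\log2}{2}+\pi i\xi+\log(1-q^2)-\log(1+q^4).
\end{equation*}
\begin{lem}\label{lem:Mordell}
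If $\xi_2>0$, then
\begin{equation*}
  \Phi(\xi)=\sum_{n=-\infty}^{\ell}(-1)^ne^{2\pi i(\xi-n)^2}
  +\int_{\Lambda}\frac{e^{2\pi i(\xi-x)^2}}{2i\sin\pi x}\,dx.
\end{equation*}
\end{lem}
\begin{proof}
We have $|e^{2\pi i(\xi-x)^2}|=e^{-4\pi(\xi_1-\Re x)(\xi_2-\Im x)}$.
So the part of $\Lambda$ below the height $\xi_2/2$ may be turned into a horizontal ray going to the left at that height.
By the residue theorem, the right-hand side equals the integral over the new path.
On this path $1/(2i\sin\pi x)=-\sum_ke^{\pi ikx}$ uniformly, with $k$ running over the positive odd integers.
Evaluating the Gaussian integrals, we get
\begin{equation*}
  \frac{\omega}{\sqrt2}\sum_ke^{-\pi ik^2/8}q^k
  =\frac{e^{\pi i/8}}{\sqrt2}\bigl(q-q^3-q^5+q^7+\cdots\bigr)
  =\frac{e^{\pi i/8}}{\sqrt2}\,\frac{q-q^3}{1+q^4}.
  \qedhere
\end{equation*}
\end{proof}

\section{Saddle point of order two}\label{sec:saddle}
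For $\sigma<0$ and $t\ge0$ define $U(s)$ by
\begin{equation}\label{eq:U}
  G(s)=\bigl(1-e^{\pi is}\bigr)\Phi(\xi)\bigl(1+U(s)\bigr).
\end{equation}
By \eqref{eq:fold}, $U$ is regular at the negative even integers.
We put
\begin{equation*}
  d:=\min\bigl\{1,\dist\bigl(2\xi,\tfrac12+\Z\bigr)\bigr\},
  \qquad
  c_1:=-\frac18+\frac{\pi i}{96}.
\end{equation*}
For a sufficiently large odd integer $r_0$, let
\begin{equation*}
  \D:=\bigl\{s\bigm|\sigma<0,\ t\ge0,\ |s|\ge r_0,\ \xi_2\sqrt{d|\xi|}\ge6\log|\xi|\bigr\}.
\end{equation*}
This set contains every $s$ with $|s|\ge r_0$ and $3\pi/4\le\arg s\le\pi$.
Since $d\ge\min\{1,\xi_2\}$, on $\D$ we have
\begin{equation}\label{eq:d}
  d^3|\xi|\ge\log^2|\xi|,
  \qquad
  \xi_2\ge|\xi|^{-1/2}.
\end{equation}
\begin{prop}\label{prop:left}
Let $s\in\D$.
\begin{enumerate}
\item
If $\xi_2\ge\log|\xi|$, then $U(s)=c_1/\xi+O(|\xi|^{-2})$.
\item
If $\xi_2\le\log|\xi|$, then $U(s)\ll|\xi|^{-1}\bigl(d^{-3}+\xi_2^{-1}\bigr)$.
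\end{enumerate}
In particular, by \eqref{eq:d}, we have $|U|\le1/2$ on $\D$.
\end{prop}
\begin{proof}
When $\arg s\le3\pi/4$ we have $t\gg|s|$, so the factor $1-e^{\pi is}$ may be ignored.

(i) Suppose first that $\arg s\le3\pi/4$, and use \eqref{eq:shift}.
Lemma~\ref{lem:Gauss} with $x=\ell$ and $r=-\sqrt2\,\xi_2$ shows that the sum is
\begin{equation*}
  O(\ell^{1-\sigma})=O\bigl(|E\xi|e^{-\xi_2^2}\bigr)=O\bigl(|Eq||\xi|^{-2}\bigr).
\end{equation*}
On $\Lambda$ we have $1/(2i\sin\pi x)=-e^{\pi ix}+O(|e^{3\pi ix}|)$.
This error contributes $O(|Eq^3|)$, and $|q|^2\le|\xi|^{-6}$.
Hence, by \eqref{eq:W},
\begin{equation}\label{eq:Laplace}
  \frac{G(s)}{q}=\int e^{2\pi iu^2-\pi iu}W(u)\,du+O(|\xi|^{-2}),
\end{equation}
where $u$ runs over $\xi-\Lambda$ in the direction $\omega$.
By Lemma~\ref{lem:Gauss} we may restrict the integral to $|u|\le|\xi|^{1/3}$.
There we have
\begin{equation*}
  W(u)=1+\frac{2\pi iu^3}{3\xi}+O\bigl((1+|u|)^6|\xi|^{-2}\bigr).
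\end{equation*}
Completing the square gives
\begin{equation*}
  \int e^{2\pi iu^2-\pi iu}\,du=\frac{e^{\pi i/8}}{\sqrt2},
  \qquad
  \int u^3e^{2\pi iu^2-\pi iu}\,du=\frac{e^{\pi i/8}}{\sqrt2}\left(\frac1{64}+\frac{3i}{16\pi}\right).
\end{equation*}
Since $\frac{2\pi i}{3}\bigl(\frac1{64}+\frac{3i}{16\pi}\bigr)=c_1$, the assertion follows.

If $\arg s\ge3\pi/4$, turn the ray in \eqref{eq:fold} into $x=\xi v$, $v>0$.
Now $\sigma\le-\sqrt2\pi|\xi|^2$, so
\begin{equation*}
  \bigl|x^{-s}e^{\pi ix^2}/E\bigr|
  =\exp\Bigl(\sigma\bigl(\tfrac12(v-1)^2+v-1-\log v\bigr)\Bigr)
  \le ve^{1-v}e^{-2|u|^2}.
\end{equation*}
Also $|1-e^{2\pi ix}|\gg\min\{1,v\}$, and $e^{2\pi ix}$ is exponentially small for $|u|\le|\xi|^{1/3}$.
Thus the truncated form of \eqref{eq:Laplace} holds for $G(s)/(1-e^{\pi is})$, with $u$ running in the direction $\xi$.
The rest of the calculation is unchanged.

(ii) Here $\xi_1\sim|\xi|$ and $\ell\sim|\xi|$.
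Divide \eqref{eq:shift} by $E(s)$ and subtract the formula of Lemma~\ref{lem:Mordell}.
On $\Lambda$ we have $1/\sin\pi x\ll|q|e^{\pi|u|}$, and $W(u)-1\ll|u|^3/|\xi|$ when $|u|\le|\xi|^{1/3}$.
So, by Lemma~\ref{lem:Gauss}, the two integrals differ by $O(|q/\xi|)$.

In the sums write $n=\ell-j$ and $p:=\xi-\ell$, so that $\Im p=\xi_2\le\Re p<\xi_2+1$.
Define $\mu=\mu_1+2i\xi_2$ by $\mu\equiv2\xi+\frac12\pmod1$ and $0\le\mu_1<1$.
Since $e^{2\pi ij^2}=1$, we obtain
\begin{equation}\label{eq:Sigma}
\begin{split}
  G(s)-\Phi(\xi)&=(-1)^{\ell}e^{2\pi ip^2}\,\Sigma+O(|q/\xi|),
  \\
  \Sigma&:=\sum_{j=0}^{\ell-1}e^{2\pi i\mu j}W(p+j)-\sum_{j=0}^{\infty}e^{2\pi i\mu j}.
\end{split}
\end{equation}
For real $v$ with $0\le v<\ell$, taking absolute values in \eqref{eq:W} gives
\begin{equation}\label{eq:W_real}
  |W(p+v)|=|W(p)|\left(1-\frac{v}{\ell}\right)^{4\pi\xi_1\xi_2}e^{4\pi\xi_2v}\le|W(p)|\ll1,
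\end{equation}
because $\ell\le\xi_1$.
The bound $W(p+v)\ll1$ is clear for $-\frac12\le v\le0$.

Put $M:=\lfloor\sqrt{d|\xi|}/5\rfloor$.
By \eqref{eq:d} we have $M\gg|\xi|^{1/3}$, so $|p|\le M$.
By the definition of $\D$ we have $\xi_2M\ge\log|\xi|$.
Hence, by \eqref{eq:W_real} and \eqref{eq:d}, the terms with $j\ge M$ contribute $O(|\xi|^{-2})$ to $\Sigma$.
The sum of the other terms is
\begin{equation}\label{eq:square}
  \oint\frac{e^{2\pi i\mu z}}{e^{2\pi iz}-1}\bigl(W(p+z)-1\bigr)\,dz,
\end{equation}
taken around the square with diagonal $[-\frac12,M-\frac12]$.

Write $z=-\frac12+z_1+iz_2$, so that $z_1\ge|z_2|$ in the square.
There $|\psi'(p+z)|\le5M^2/|\xi|\le d/4$.
Moving vertically from the real axis and using \eqref{eq:W_real}, we find $W(p+z)\ll e^{\pi d|z_2|/2}$.
Since $|e^w-1|\le|w|\max\{1,|e^w|\}$, it follows that
\begin{equation*}
  W(p+z)-1\ll e^{\pi d|z_2|/2}\min\bigl\{1,|p+z|^3/|\xi|\bigr\}.
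\end{equation*}
The boundary of the square stays away from the integers, and $2\xi_2+\|\mu_1\|\ge d$.
So on the boundary
\begin{equation*}
  \frac{e^{2\pi i\mu z}}{e^{2\pi iz}-1}
  \ll e^{2\pi\xi_2-4\pi\xi_2z_1-2\pi\|\mu_1\||z_2|}
  \le e^{2\pi\xi_2-2\pi\xi_2z_1-\pi d|z_2|}.
\end{equation*}
On the two right sides $z_1\ge M/2$, and they contribute $O(e^{2\pi\xi_2}|\xi|^{-2})$ to \eqref{eq:square}.
On the two left sides $z_1=|z_2|$, and they contribute
\begin{equation*}
  \ll\frac{e^{2\pi\xi_2}}{|\xi|}\int_0^{\infty}(1+\xi_2+v)^3e^{-\pi dv/2}\,dv
  \ll\frac{e^{2\pi\xi_2}(1+\xi_2)^3}{d^4|\xi|}.
\end{equation*}
As $|e^{2\pi ip^2}|\le e^{-4\pi\xi_2^2}$, \eqref{eq:Sigma} yields $G-\Phi\ll|q|/(d^4|\xi|)$.

Finally, $|1+q^4|\asymp d$, so $U\ll\bigl(|\xi|d^3|1-q^2|\bigr)^{-1}$.
We have $|1-q^2|\gg\min\{1,\xi_2\}$, and at least one of $d$ and $|1-q^2|$ is $\gg1$.
This proves (ii).
\end{proof}
On $\D$, away from the negative even integers, we fix the logarithm
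\begin{equation}\label{eq:g}
  g(s):=\log\bigl(1-e^{\pi is}\bigr)+\phi(\xi)+\log\bigl(1+U(s)\bigr)
\end{equation}
of $G(s)$, using principal values.

From now on $T$ is large.
We put
\begin{equation*}
  L:=\log T,
  \qquad
  Y:=KT^{1/4}\delta^{-1/2}L,
\end{equation*}
where $K\ge1$ is the constant in the next lemma.
Note that $T^{1/4}L\ll Y\ll T^{1/3}L$.
\begin{lem}\label{lem:Y}
If $K$ is large enough, then every $s=-y+it$ with $|t-T|\le Y\le y\le t$ belongs to $\D$, and satisfies $\xi_2\asymp y/\sqrt T$ and $d\gg\min\{1,\delta+y/\sqrt T\}$.
\end{lem}
\begin{proof}
We have $\xi_2=y/(4\pi\xi_1)\asymp y/\sqrt T$ and $|\xi-a|\ll|s-iT|/\sqrt T\ll\xi_2$.
So $\dist(2\xi,\frac12+\Z)\gg\|2a-\frac12\|+\xi_2$.
If $\|2a-\frac12\|\le T^{-1/6}$, then $Y\gg T^{1/3}$ and $\xi_2\gg T^{-1/6}$.
The bound for $d$ follows in all cases.
Therefore $\xi_2\sqrt{d|\xi|}\gg YT^{-1/4}\delta^{1/2}=KL$, with an implied constant independent of $K$.
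\end{proof}

\section{Poisson summation and a lower bound}\label{sec:Poisson}
The next result holds whatever the size of $\delta$.
\begin{prop}\label{prop:point}
For every large $T$ there is a point $s$ with $-\sigma\gg T^{1/4}$, $|s-iT|\ll T^{1/4}$ and $|G(s)|\ge1$.
\end{prop}
\begin{proof}
Put $b:=\sqrt a$, $v_n:=b\log(a/n)$, and
\begin{equation*}
  D(z):=\sum_{1\le n\le a}n^{-iT}e^{-zv_n}.
\end{equation*}
By Corollary~\ref{cor:basic}~(ii), $|G(iT-bz)|\asymp|D(z)+O(1)|$ for bounded $z$.
So it suffices to find a bounded $z$ with $\Re z\ge1/2$ and $|D(z)|\gg b^{1/2}$.

For integers $n$ we have $n^{-iT}=e^{2\pi i\chi(n)}$, where $\chi(x):=-a^2\log x-(x^2-x)/2$.
In terms of $x=ae^{-v/b}$,
\begin{equation*}
  \chi'(x)=\tfrac12-2a\cosh(v/b),
  \qquad
  \chi''(x)=e^{2v/b}-1.
\end{equation*}

We begin with an upper bound.
Van der Corput's estimate \cite[Theorem~5.9]{Titchmarsh} says that, if $\chi''\asymp\lambda\ll1$ on an interval of length $I$, then the sum of $e^{2\pi i\chi(n)}$ over that interval is $O(I\lambda^{1/2}+\lambda^{-1/2})$.
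For $0<v\le b$, the range $v/2<v_n\le v$ has $I\ll bv$ and $\lambda=v/b$.
So partial summation gives
\begin{equation*}
  \sum_{v/2<v_n\le v}v_nn^{-iT}\ll b^{1/2}\bigl(v^{5/2}+v^{1/2}\bigr).
\end{equation*}
Adding dyadic ranges, we get $\sum_{0\le v_n\le v}v_nn^{-iT}\ll b^{1/2}(1+v)^3$.
For $v>b$ the same bound is trivial.
A second partial summation gives
\begin{equation}\label{eq:D_upper}
  D'(1+i\tau)\ll b^{1/2}(1+|\tau|)\qquad(\tau\in\R).
\end{equation}

For bounded $v$ we have $\chi'(x)=\frac12-2a-v^2+O(1/a)$.
Hence $\chi'$ takes an integer value $k$ at some $v=v_*\in[1,3/2]$, and $|\chi'-k|<1/2$ for $|v-v_*|\le1/10$.
Fix a smooth function $\eta$ supported in $[-1/10,1/10]$ with $\eta(0)=1$.
By the Poisson summation formula,
\begin{equation}\label{eq:Poisson}
  \sum_n\eta(v_n-v_*)n^{-iT}
  =\sum_{j\in\Z}b\int\eta(v-v_*)e^{-v/b}e^{2\pi i(\chi(x)-jx)}\,dv.
\end{equation}
Two integrations by parts show that the term $j\ne k$ is $O\bigl(b^{-1}(j-k)^{-2}\bigr)$.
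For $j=k$ write $\chi(x)-kx=b\,\Theta(v)$.
Then $\Theta'(v_*)=0$, and $\Theta'(v)-(v^2-v_*^2)$ is $O(1/b)$ together with each of its derivatives.
The stationary phase formula holds uniformly for bounded families of smooth phases and amplitudes with one uniformly nondegenerate critical point \cite[Theorem~7.7.5]{Hormander}.
It shows that the modulus of \eqref{eq:Poisson} is asymptotic to $(b/2v_*)^{1/2}$.

Fourier inversion applied to $\eta(v-v_*)e^v/v$ gives
\begin{equation*}
  \eta(v-v_*)=\int_{\R}\eta_1(\tau)\,ve^{-(1+i\tau)v}\,d\tau,
  \qquad
  \eta_1(\tau)\ll(1+|\tau|)^{-3}.
\end{equation*}
Inserting this in the left-hand side of \eqref{eq:Poisson}, we obtain
\begin{equation*}
  b^{1/2}\ll\int_{\R}|D'(1+i\tau)|(1+|\tau|)^{-3}\,d\tau.
\end{equation*}
By \eqref{eq:D_upper}, the range $|\tau|>\tau_0$ contributes $O(b^{1/2}/\tau_0)$.
Taking for $\tau_0$ a large constant, we find $|\tau|\le\tau_0$ with $|D'(1+i\tau)|\gg b^{1/2}$.
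Cauchy's inequality on the circle $|z-1-i\tau|=1/2$ now gives the required $z$.
\end{proof}

\section{Jensen's inequality}\label{sec:Jensen}
If $t$ is large and is not the ordinate of a zero, we extend $g$ from the point $-t+it$ to a continuous logarithm of $G$ on the segment $[-t+it,3+it]$.
By Lemma~\ref{lem:Y}, when $|t-T|\le Y$ it is still given by \eqref{eq:g} for $\sigma\le-Y$.
The aim of this section is the following.
\begin{prop}\label{prop:horizontal}
Let $T$ be large.
In \textup{(i)} and \textup{(iii)} assume that $T$ is not an ordinate.
\begin{enumerate}
\item
$g(3+iT)=\pi ia+O(T^{1/8}L)$.
\item
For $V\ge1$, the set of $t\in[T-Y,T+Y]$ with $|g(3+it)-\pi ia|>VL$ has measure $O(Y/V)$.
\item
$\int_{-Y}^{3}|g(\sigma+iT)-\pi ia|\,d\sigma\ll YL^2$.
\end{enumerate}
\end{prop}
We use the coordinate $w:=3+iT-s$, and put $R:=8Y$ and $H_r:=\{w\mid\Re w\ge0,\ |w|\le r\}$.
By Corollary~\ref{cor:basic} there is a constant $c>0$ such that
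\begin{equation*}
  F(w):=ca^{-3}G(3+iT-w)
\end{equation*}
satisfies $|F|\le1$ on $H_R$.
Moreover $|F(w)|\asymp a^{-\Re w}$ on the part of $H_R$ where $\Re w\le1$.

Let $\alpha$ run over the zeros of $F$ in $H_{R/2}$, with multiplicity.
They satisfy $\Re\alpha>1$ and $|\alpha|\le T^{3/8}$.
Put
\begin{equation*}
  B_{\alpha}(w):=\frac{w-\alpha}{w+\bar\alpha}\cdot\frac{R^2+\alpha w}{R^2-\bar\alpha w}.
\end{equation*}
A direct calculation gives
\begin{equation}\label{eq:Blaschke}
  1-|B_{\alpha}(w)|^2
  =\frac{4\Re w\Re\alpha\,(R^2-|w|^2)(R^2-|\alpha|^2)}{|w+\bar\alpha|^2\,|R^2-\bar\alpha w|^2}.
\end{equation}
So $|B_{\alpha}|=1$ on $\partial H_R$, and the maximum principle shows that
\begin{equation}\label{eq:f}
  f:=-\log\Bigl|F\Big/\prod_{\alpha}B_{\alpha}\Bigr|\ge0\qquad\text{on $H_R$.}
\end{equation}
\begin{lem}\label{lem:zeros}
We have $\sum_{\alpha}\Re\alpha\ll RL$ and $\sum_{\alpha}(\Re\alpha)/|\alpha|\ll T^{1/8}L$.
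\end{lem}
\begin{proof}
For $w\in H_{R/2}$, \eqref{eq:Blaschke} and \eqref{eq:f} give Jensen's inequality in the form
\begin{equation*}
  \sum_{\alpha}\frac{\Re w\Re\alpha}{|w+\bar\alpha|^2}
  \ll-\sum_{\alpha}\log|B_{\alpha}(w)|\le-\log|F(w)|.
\end{equation*}
The right-hand side is $O(L)$ at $w=1$ and at the point given by Proposition~\ref{prop:point}.
It is also $O(L)$ at $w=R/4$, because there $|G|\asymp|\Phi|\gg\xi_2\gg T^{-1/2}$.
Therefore
\begin{equation*}
  \sum_{\alpha}\frac{y\Re\alpha}{y^2+|\alpha|^2}\ll L
  \qquad\text{for $y=1,\ T^{1/4},\ R$.}
\end{equation*}
The case $y=R$ is the first assertion.
For the second, take $y=1$ if $|\alpha|\le T^{1/8}$, and $y=T^{1/4}$ otherwise.
Since $1\le|\alpha|\le T^{3/8}$, in both cases
\begin{equation*}
  \frac{1}{|\alpha|}
  =\left(\frac{y}{|\alpha|}+\frac{|\alpha|}{y}\right)\frac{y}{y^2+|\alpha|^2}
  \le2T^{1/8}\frac{y}{y^2+|\alpha|^2}.
  \qedhere
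\end{equation*}
\end{proof}
Using the principal logarithm, we put
\begin{equation*}
  \lambda_{\alpha}(w):=\log\frac{w-\alpha}{w+\bar\alpha},
  \qquad
  C(w):=\sum_{\alpha}\frac{2\Re\alpha}{w+\bar\alpha}.
\end{equation*}
The function $\lambda_{\alpha}$ is continuous on every horizontal line that misses $\alpha$.
If $\Re w\ge0$ and $z:=2\Re\alpha/(w+\bar\alpha)$, then $\Im\lambda_{\alpha}=\arg(1-z)=-\Im z+O(|z|^2)$ and $|z|^2\le2\Re z$.
Hence
\begin{equation}\label{eq:C}
  \Im\sum_{\alpha}\lambda_{\alpha}(w)\ll|C(w)|.
\end{equation}
\begin{lem}\label{lem:local}
If $1\le\Re w\le R/4$, $|\Im w|\le R/8$, and $T-\Im w$ is not an ordinate, then
\begin{equation*}
  g(3+iT-w)=\pi ia+\sum_{\alpha}\lambda_{\alpha}(w)+O(L).
\end{equation*}
\end{lem}
\begin{proof}
The function $f$ is nonnegative and harmonic on $H_{R/2}$.
It is $O(1)$ on the diameter, and $f(R/4)\le-\log|F(R/4)|\ll L$.
By reflection, the Poisson kernel of $H_r$ at a point $z$ of the semicircle is
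\begin{equation*}
  \frac{2(r^2-|w|^2)\Re w\Re z}{\pi r\,|z-w|^2\,|\bar z+w|^2}.
\end{equation*}
For $r=R/2$ and $w\in H_{2R/5}$, this is $O(\Re w/R)$ times its value for $w=R/4$.
Therefore $0\le f(w)\ll1+L\Re w/R$ on $H_{2R/5}$.
The gradient estimate on the disk of radius $(\Re w)/4$ about $w$ then gives
\begin{equation*}
  |\nabla f(w)|\ll\frac{1}{\Re w}+\frac{L}{R}
\end{equation*}
in the rectangle of the lemma.
Thus $f=O(L)$ there, and its harmonic conjugate varies by $O(L)$ on each horizontal segment.

The second factor of $B_{\alpha}$ has logarithm $O(\Re\alpha/R)$, and these logarithms add up to $O(L)$ by Lemma~\ref{lem:zeros}.
So $g-\sum_{\alpha}\lambda_{\alpha}$ has real part $O(L)$, and its imaginary part varies by $O(L)$ on the horizontal segment through $w$.
At the end $\Re w=R/4$ of this segment, \eqref{eq:g} gives $\Im g=\pi a+O(1)$, while \eqref{eq:C} and Lemma~\ref{lem:zeros} give $\Im\sum_{\alpha}\lambda_{\alpha}\ll L$.
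\end{proof}
\begin{proof}[Proof of Proposition~\ref{prop:horizontal}]
By Corollary~\ref{cor:basic}, on $2\le\sigma\le3$ the real part of $g$ is $O(L)$ and its imaginary part varies by $O(1)$.
So Lemma~\ref{lem:local} and \eqref{eq:C} give
\begin{equation}\label{eq:g_C}
  g\bigl(\sigma+i(T-\tau)\bigr)-\pi ia\ll L+|C(1+i\tau)|
  \qquad(2\le\sigma\le3,\ |\tau|\le Y).
\end{equation}

(i) We have $|C(1)|\le2\sum_{\alpha}(\Re\alpha)/|\alpha|\ll T^{1/8}L$ by Lemma~\ref{lem:zeros}.

(ii) We use the standard proof of Kolmogorov's weak type inequality.
Let $\kappa>0$.
Since $\Re C\ge0$, the rational function $C/(C+\kappa)$ is holomorphic with nonnegative real part for $\Re w\ge0$.
Its real part is at least $1/2$ where $|C|\ge\kappa$.
At infinity it equals $2(\kappa w)^{-1}\sum_{\alpha}\Re\alpha+O(|w|^{-2})$, for fixed $T$ and $\kappa$.
By Cauchy's theorem,
\begin{equation*}
  \int_{\R}\Re\frac{C(1+i\tau)}{C(1+i\tau)+\kappa}\,d\tau
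  =\frac{2\pi}{\kappa}\sum_{\alpha}\Re\alpha\ll\frac{YL}{\kappa}.
\end{equation*}
So $|C(1+i\tau)|\ge\kappa$ only on a set of measure $O(YL/\kappa)$.
With \eqref{eq:g_C} this proves (ii) for large $V$.
For bounded $V$ it is trivial.

(iii) For real $w\ge4\Re\alpha$ we have $\lambda_{\alpha}(w)\ll(\Re\alpha)/w$.
For $0\le w\le4\Re\alpha$ we have $|\lambda_{\alpha}(w)|\le\pi+\log\bigl((w+\Re\alpha)/|w-\Re\alpha|\bigr)$.
Hence $\int_0^{R}|\lambda_{\alpha}(w)|\,dw\ll L\Re\alpha$.
Now apply Lemmas~\ref{lem:local} and~\ref{lem:zeros} for $\sigma\le2$, and \eqref{eq:g_C} with the bound for $C(1)$ for $\sigma\ge2$.
\end{proof}

\section{The argument principle}\label{sec:argument}
On $\D$ we have the logarithm $\log E+g$ of $\RS$.
For $\sigma\ge2$, $t\ge0$ and $|s|\ge r_0$ we have the principal logarithm $\Log\RS$, by Corollary~\ref{cor:basic}~(i).
The following proposition, proved in Appendix~\ref{sec:winding}, relates the two.
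\begin{prop}\label{prop:winding}
The only real zeros of $\RS$ are the negative even integers.
If $\log E+g$ is continued along the real axis from $-r_0$ to $r_0$, passing above these zeros, then its final value is $\Log\RS(r_0)+2\pi i$.
\end{prop}
By right continuity we may assume that $T$ is not an ordinate, and we may take it large.
Let $\Gamma$ be the positively oriented boundary of
\begin{equation*}
  \{0<t<T\}\cap\bigl(\{|s|<r_0\}\cup\{-t<\sigma<3\}\bigr),
\end{equation*}
with small indentations above the real zeros.
By Proposition~\ref{prop:left} and Corollary~\ref{cor:basic}~(i), it encloses exactly the zeros with $0<\gamma\le T$.

We traverse $\Gamma$ starting at $iT$, and continue $\log\RS$ along it from the initial value $\log E+g$.
Its values are then as follows:
\begin{itemize}
\item
$\log E+g$ on the polygonal line $\Gamma_1$ from $iT$ through $-T+iT$ to $s_0:=r_0e^{3\pi i/4}$;
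\item
a function independent of $T$ on the part in $|s|\le r_0$;
\item
$\Log\RS+2\pi i$ on the side $\sigma=3$, by Proposition~\ref{prop:winding};
\item
$\log E+g+2\pi iN(T)$ on the last segment, from $3+iT$ to $iT$.
\end{itemize}
\begin{proof}[Proof of Theorem~\ref{thm:N}~\textup{(i)} and \textup{(ii)}]
Compare the last two expressions at $3+iT$.
Since $\Im\log E(3+iT)=-T\log a+T/2+O(1)$, we obtain
\begin{equation}\label{eq:S}
  S(T)=-\frac{1}{2\pi}\bigl(\Im g(3+iT)-\pi a\bigr)+O(1).
\end{equation}
Now (i) follows from Proposition~\ref{prop:horizontal}~(i).

Next apply \eqref{eq:S} at the heights $t\in[T-Y,T+Y]$, for which $\sqrt{t/2\pi}=a+O(1)$.
By Proposition~\ref{prop:horizontal}~(ii), the inequality $|S(t)|>V\log T$ holds on a proportion $O(1/V)$ of this interval.
Fix a large $T_0$, and cover $[T_0,T]$ by such intervals with centers in $[T_0,T]$.
In a minimal finite subcover each point is covered at most twice, so the total length is $O(T)$.
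Since $S$ is bounded on $[0,T_0]$, (ii) follows.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:h} and Theorem~\ref{thm:N}~\textup{(iii)}]
As in Littlewood's lemma, integration by parts gives
\begin{equation}\label{eq:Littlewood}
  \sum_{0<\gamma\le T}(\rho-iT)
  =\frac{1}{2\pi i}\int_{\Gamma}(s-iT)\frac{\RS'(s)}{\RS(s)}\,ds
  =-\frac{1}{2\pi i}\int_{\Gamma}\log\RS(s)\,ds.
\end{equation}
The left-hand side equals $-h(T)-i\int_0^TN(t)\,dt$.

The part of $\Gamma$ in $|s|\le r_0$ contributes $O(1)$ to the right-hand side.
On $\sigma=3$ we have $\Log\RS=\log\zeta+O(1/t)$, and the Dirichlet series of $\log\zeta$ has a bounded primitive there.
So this side contributes $-iT+O(L)$.
On the last segment $\log\RS(s)=g(s)-g(3+iT)+O(L)$, so it contributes $O(YL^2)$ by Proposition~\ref{prop:horizontal}.

On $\Gamma_1$ put $\varepsilon:=g-\phi(\xi)-c_1/\xi$.
We claim that $\int_{\Gamma_1}|\varepsilon||ds|\ll YL^2$.
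Write $s=-y+iT$ on the horizontal part of $\Gamma_1$.
\begin{itemize}
\item
For $0<y\le Y$ we have $|1-q^2|,\,|1+q^4|\gg y/\sqrt T$.
Hence $\phi(\xi)-\pi ia\ll\log(\sqrt T/y)$, and the claim for this range follows from Proposition~\ref{prop:horizontal}~(iii).
\item
If $y\ge Y$ and $\xi_2\le\log|\xi|$, then $y\ll\sqrt TL$.
Proposition~\ref{prop:left}~(ii) and Lemma~\ref{lem:Y} give
\begin{equation*}
  \varepsilon\ll T^{-1/2}+T^{-1/2}\bigl(\delta+y/\sqrt T\bigr)^{-3}+y^{-1}.
\end{equation*}
The integral of this is $O(L+\delta^{-2})$, and $\delta^{-2}\le Y$ because $\delta\ge T^{-1/6}$.
\item
On the rest of $\Gamma_1$, Proposition~\ref{prop:left}~(i) gives $\varepsilon\ll1/|s|$, with integral $O(L)$.
\end{itemize}
This proves the claim.

The function $\log E+\phi+c_1/\xi$ is holomorphic in the open second quadrant, and $ds/(2\pi i)=2\xi\,d\xi$.
Put $\mathcal{H}(\xi):=2\Li_2(q^2)-\Li_2(-q^4)$.
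Then
\begin{equation*}
  \log(1-q^2)-\log(1+q^4)=\frac{i}{4\pi}\mathcal{H}'(\xi).
\end{equation*}
Both $\mathcal{H}$ and a primitive of it are bounded and continuous for $\xi_2\ge0$.
Since $\log E=-2\pi i\xi^2\log\xi+\pi i\xi^2$, the contribution of $\Gamma_1$ to \eqref{eq:Littlewood} is, up to $O(YL^2)$,
\begin{multline*}
  \int_{\xi(s_0)}^{a}2\xi\left(\log E+\phi+\frac{c_1}{\xi}\right)d\xi
  =-\pi ia^4\log a+\frac{3\pi i}{4}a^4+\frac{2\pi i}{3}a^3
  \\
  +\left(\frac{\pi i}{8}-\frac{\log2}{2}\right)a^2+2c_1a+\frac{ia}{2\pi}\mathcal{H}(a)+O(1).
\end{multline*}
The first three terms on the right add up to $-i\int_0^Tm(t)\,dt$, and $\mathcal{H}(a)=Q(a)+iP(a)$.
Collecting all contributions, we arrive at
\begin{multline*}
  h(T)+i\int_0^T\bigl(N(t)-m(t)\bigr)\,dt
  \\
  =\frac{T}{4\pi}\log2+\frac{15i}{16}T
  +\left(\frac14+\frac{P(a)}{2\pi}\right)a
  -i\left(\frac{\pi}{48}+\frac{Q(a)}{2\pi}\right)a+O(YL^2).
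\end{multline*}
The real part is Theorem~\ref{thm:h}, and the imaginary part is Theorem~\ref{thm:N}~(iii).
\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Put $m_1:=m+15/16$.
We have $\sum_{\gamma_n\le T}(n-\frac12)=N(T)^2/2$.
By partial summation,
\begin{equation*}
  \sum_{\gamma_n\le T}m_1(\gamma_n)
  =m_1(T)N(T)-\frac{m_1(T)^2}{2}-\int_2^TS(t)m'(t)\,dt+O(1).
\end{equation*}
Subtracting, we get
\begin{equation*}
  \sum_{\gamma_n\le T}\left(n-m(\gamma_n)-\frac{23}{16}\right)
  =\frac{S(T)^2}{2}+\int_2^TS(t)m'(t)\,dt+O(1).
\end{equation*}
By Theorem~\ref{thm:N}~(i) and (iii) and an integration by parts, this is $O(\sqrt TL)$.
It remains to divide by $N(T)\asymp TL$.
\end{proof}

\appendix
\section{Computation of the winding number}\label{sec:winding}
We prove Proposition~\ref{prop:winding} by following the argument of $\RS$ along the two halves of the real axis.
\begin{lem}\label{lem:negative}
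On $(-\infty,0]$ the function $\RS$ vanishes only at the negative even integers.
The continuation of $\log E+g$ described in Proposition~\ref{prop:winding} has imaginary part $\pi$ at $s=0$.
\end{lem}
\begin{proof}
For $y>0$, \eqref{eq:fold} and the product formula for the sine give
\begin{equation}\label{eq:J}
\begin{split}
  \RS(-y)&=\bigl(1-e^{-\pi iy}\bigr)\frac{ie^{\pi iy/4}}{2\pi}J(y),
  \\
  J(y)&:=\int_0^{\infty}r^{y-1}e^{-\pi r^2}\prod_{n\ge1}\left(1-\frac{ir^2}{n^2}\right)^{-1}dr.
\end{split}
\end{equation}
The product has modulus $A(r):=\prod_n(1+r^4/n^4)^{-1/2}$ and argument $\theta(r):=\sum_n\arctan(r^2/n^2)$.
Comparing sums with integrals, we find
\begin{gather*}
  \frac{\pi r}{\sqrt2}-\frac{\pi}{2}\le\theta(r)\le\frac{\pi r}{\sqrt2},
  \qquad
  0\le-\frac{A'(r)}{A(r)}=\sum_n\frac{2r^3}{n^4+r^4}\le\frac{\pi}{\sqrt2},
  \\
  0\le\theta'(r)=\sum_n\frac{2rn^2}{n^4+r^4}\le\sum_n\frac{3r}{n^2+r^2}\le\frac{3\pi}{2}.
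\end{gather*}

Regard $r$ as a random variable with density proportional to $r^{y-1}e^{-\pi r^2}A(r)$.
The Brascamp--Lieb inequality \cite[Theorem~4.1]{BL} states that $\Var\varphi\le\Ex(\varphi'^2/\Psi'')$ for a probability density $e^{-\Psi}$ on $\R$ with $\Psi''>0$.
In the variable $\log r$ our density has this form, with $\Psi''\ge4\pi r^2$.
Hence
\begin{equation*}
  \Var r\le\frac{1}{4\pi},
  \qquad
  \Var\theta\le\frac{9\pi}{16}<2.
\end{equation*}
It follows that $\Ex\cos(\theta-\Ex\theta)>0$.
So $J(y)\ne0$, and $J$ has a continuous argument with $|\arg J(y)-\Ex\theta|<\pi/2$.

Put $r_y:=\sqrt{y/2\pi}$.
Integration by parts gives $\Ex(y-2\pi r^2+rA'/A)=0$, and so
\begin{equation*}
  r_y^2-\frac{\Ex r}{2\sqrt2}\le\Ex r^2\le r_y^2.
\end{equation*}
With the bound for $\Var r$, this implies $r_y-\frac12\le\Ex r\le r_y$.
Thus $-\pi\le\Ex\theta-\pi r_y/\sqrt2\le0$.

At $s=-y$ we have $\xi=\omega r_y$.
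By \eqref{eq:g} and \eqref{eq:J}, the branch $\log E+g$ assigns to $J(y)$ the argument $\pi r_y/\sqrt2-3\pi/8+o(1)$ as $y\to\infty$.
This differs from our $\arg J(y)$ by less than $2\pi$, so the two agree.

As $y\to0$ we have $\Ex\theta\to0$ and $yJ(y)\to1$, whence $\arg J(y)\to0$ and $\RS(0)=-1/2$.
The principal logarithm of $1-e^{\pi is}$ is continuous along the indented axis, and its imaginary part tends to $\pi/2$ as $s\to0$ from the left.
The factor $i$ in \eqref{eq:J} supplies another $\pi/2$.
\end{proof}
\begin{lem}\label{lem:positive}
We have $\Im\RS(s)<0$ for $0<s\le4$, and $\RS(s)\notin(-\infty,0]$ for $s\ge4$.
\end{lem}
\begin{proof}
Let $\epsilon_1,\epsilon_2,\dots$ be independent exponential random variables of mean one.
Put $X:=\sum_{n\ge2}\epsilon_n/n^2$ and $Z:=X+\pi i$.
The product in \eqref{eq:J} equals $\Ex e^{ir^2(\epsilon_1+X)}$.
Integrating in $r$ and using the reflection formula for the gamma function, we obtain
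\begin{equation}\label{eq:moment}
  \RS(s)=-\frac{\Ex(\epsilon_1+Z)^{s/2}}{2\,\Gamma(1+s/2)},
\end{equation}
first for $s<0$, and then for all $s$ by analytic continuation.
This is a probabilistic form of the theta function representation of $\RS$ in \cite{Arias:basic}.
Since $0<\arg(\epsilon_1+Z)<\pi/2$, the first assertion follows.

Now let $\nu:=1+s/2\ge3$.
Let $B$ be independent of $X$, with density $\nu(1-v)^{\nu-1}$ on $[0,1]$.
Averaging over $\epsilon_1$ turns $(\epsilon_1+Z)^{\nu-1}$ into
\begin{equation*}
  e^Z\Gamma(\nu)-Z^{\nu}\int_0^1(1-v)^{\nu-1}e^{Zv}\,dv.
\end{equation*}
As $\Ex e^X=\prod_{n\ge2}(1-n^{-2})^{-1}=2$, \eqref{eq:moment} becomes
\begin{equation}\label{eq:Omega}
  \RS(s)=1+\frac{\pi^{\nu}}{2\,\Gamma(\nu+1)}\,\Omega,
  \qquad
  \Omega:=\Ex\bigl((Z/\pi)^{\nu}e^{ZB}\bigr).
\end{equation}

We have $\Ex X=\zeta(2)-1=0.6449\dots$, $\Var X=\zeta(4)-1<0.0824$, and $\Ex X^2<0.4983$.
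Conditioning on $\epsilon_3,\epsilon_4,\dots$ shows that the density of $X$ is at most
\begin{equation*}
  4e^{-4x}\prod_{n\ge3}(1-4n^{-2})^{-1}=24e^{-4x}.
\end{equation*}
We use this bound for $\Ex X^k$ with $k\ge3$ and for $\Ex(X^ke^X)$ with $k\ge2$.
It gives
\begin{equation*}
  \Ex X^3\le\frac{9}{16},
  \qquad
  \Ex\left(1+\frac{X^2}{\pi^2}\right)^3<1.17,
  \qquad
  \Ex\left(e^X\Bigl(1+\frac{X^2}{\pi^2}\Bigr)^3\right)<2.63.
\end{equation*}
By convexity $e^{XB}\le1-B+Be^X$, and $\Ex B=1/(\nu+1)$.
Therefore
\begin{equation}\label{eq:weight}
  \Ex\bigl(|Z/\pi|^6e^{XB}\bigr)\le1.17+\frac{1.46}{\nu+1}.
\end{equation}

Suppose that $\nu\ge6$.
If $X\le5$, then $|Z|<6$, so $|Z|^{\nu}/\Gamma(\nu+1)\le|Z|^6/720$.
If $X>5$, then $|Z|<X+1$ and
\begin{equation*}
  \frac{|Z|^{\nu}}{\Gamma(\nu)}\int_0^1(1-v)^{\nu-1}e^{|Z|v}\,dv\le e^{|Z|}\le e^{X+1}.
\end{equation*}
Hence $|\RS(s)-1|\le1.38\,\pi^6/1440+4e^{-14}<0.93$.

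Suppose that $3\le\nu\le6$, and put $\Theta:=\nu\arg Z+\pi B$.
The random variable averaged in $\Omega$ has argument $\Theta$, and its modulus lies between $1$ and $|Z/\pi|^6e^{XB}$.
So, by \eqref{eq:weight},
\begin{equation}\label{eq:distance}
  \bigl|\Omega-e^{i\Ex\Theta}\bigr|\le0.17+\frac{1.46}{\nu+1}+\frac{\Var\Theta}{2}.
\end{equation}
Since $\arg Z=\pi/2-\arctan(X/\pi)$ and $x-x^3/3\le\arctan x\le x$ for $x\ge0$, we have $1.365\le\Ex\arg Z\le1.372$.
Moreover
\begin{equation*}
  \Ex\Theta=\nu\,\Ex\arg Z+\frac{\pi}{\nu+1},
  \qquad
  \Var\Theta\le\frac{0.0824\,\nu^2}{\pi^2}+\frac{\pi^2\nu}{(\nu+1)^2(\nu+2)}.
\end{equation*}
\begin{itemize}
\item
If $3\le\nu\le5$, then $4.88\le\Ex\Theta\le7.39$, so $\cos\Ex\Theta>0$.
Thus $e^{i\Ex\Theta}$ is at distance $1$ from $(-\infty,0]$.
Here $\Var\Theta<0.579$, and \eqref{eq:distance} is less than $0.83$.
\item
If $5\le\nu\le6$, then $7.34\le\Ex\Theta\le8.681$, so $\sin\Ex\Theta>0.67$.
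Here $\Var\Theta<0.497$, and \eqref{eq:distance} is less than $0.662$.
\end{itemize}
In both cases $\Omega\notin(-\infty,0]$, and the lemma follows from \eqref{eq:Omega}.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{prop:winding}]
The assertion about real zeros follows from the two lemmas.
By Lemma~\ref{lem:negative}, the continued argument of $\RS$ equals $\pi$ at $s=0$.
By Lemma~\ref{lem:positive} it then enters the interval $(\pi,3\pi)$, and stays there for all $s>0$.
So at $r_0$ it exceeds the principal argument by $2\pi$.
\end{proof}

\end{document}
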